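\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\anf}{\mathbin{\triangleleft}}
\newcommand{\lti}{\ltimes}
\newcommand{\mn}{\medskip\noindent}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\begin{center}
{\Large\bf Integrable Representations of the Cross Product Algebra of Quantum $SU(2)$: An Elementary Proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract:} A short proof is given of the theorem of Schm\"udgen and Wagner that the closed integrable $\ast$-representations of $\U_q(su_2)\lti\cO(SU_q(2))$ are the direct sums of copies of one irreducible representation, the Heisenberg representation. It consists of two inductions on the defining relations. Corepresentation theory, Hopf modules and the non-degeneracy of the dual pairing are not used.

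\section{Introduction}

When a Hopf $\ast$-algebra $\U$ acts on a $\ast$-algebra $\A$, the two combine into a cross product $\ast$-algebra $\U\lti\A$, in which $\A$ plays the part of the positions and $\U$ that of the momenta. An invariant state $h$ on $\A$ gives rise to the Heisenberg representation $\pi_h$ of this algebra, the counterpart of the Schr\"odinger representation.

For $\U=\U_q(su_2)$ and $\A=\cO(SU_q(2))$, Schm\"udgen and Wagner obtained a uniqueness theorem of Stone--von Neumann type ([SW1], Theorem 5.5). Call a representation integrable if its restriction to $\U$ is a direct sum of spin $l$ representations. The theorem says that $\pi_h$ is irreducible and integrable, and that every closed integrable $\ast$-representation is a multiple of $\pi_h$. We give a simpler proof of the whole statement (Theorem 4.3).

We know of two earlier proofs. In [SW1] one invariant vector is constructed, the subrepresentation it generates is split off, and Zorn's lemma is applied to the remainder. In [SW2], Proposition 1.2, the domain is regarded as an $\A$-comodule, shown to be a Hopf module, and decomposed as in the Larson--Sweedler theorem [LS]. This second method has the merit of applying to other compact quantum groups. Both proofs depend on the corepresentation theory of $\A$: the first uses the Peter--Weyl theorem, and the second needs each spin $l$ module to come from a corepresentation. Both also depend on the theorem that $\U$ separates the points of $\A$, and on the uniqueness of the Haar functional.

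Our proof replaces all this by two observations. The first is that, modulo shorter words, the relations of $\A$ have positive coefficients, as does the action of the generator $E$ of $\U$. No cancellation can occur, and so an invariant functional is determined by its value at $1$ (Lemma 4.1). The second is that the identity
\begin{equation}\label{key}
1=a\,(d+t\,bF)-q\,b\,(c+t\,aF),
\end{equation}
which holds in $\U\lti\A$ for every number $t$, expresses a highest weight vector through two others of smaller weight (Lemma 4.2). By the first observation, orthonormal invariant vectors generate orthogonal copies of $\pi_h$. By the second, these copies fill the representation. No subrepresentation has to be split off.

Several ingredients are borrowed. The two vectors in Lemma 4.2 are highest weight versions of the vectors $w_l,w_l'$ in the proof in [SW1]. There the determinant relation serves to show that one of them is non-zero; here it recovers the vector we started from. An orthonormal family of invariant vectors is used in [SW2]. Computing the Haar functional recursively from its invariance is an old idea (see [MMNNU] and [KS], Section 4.3). Our version of it needs neither a basis of $\A$ nor the values of the coefficients.

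Sections 2 and 3 recall the algebra and its representations, and Section 4 contains the proof. Only two results on quantum groups are quoted, both in Section 3: the existence of the Haar state, which enters the definition of $\pi_h$, and the list of finite dimensional $\ast$-representations of $\U$, which is needed only to see that $\pi_h$ is integrable.

We fix $0<q<1$ and put $[k]:=(q^k-q^{-k})/(q-q^{-1})$. The counit is $\varepsilon$, the comultiplication is written $\Delta(f)=f_{(1)}\otimes f_{(2)}$, and scalar products are linear in the first variable. Algebras and representations are unital.

\section{The cross product $\ast$-algebra $\U_q(su_2)\lti\cO(SU_q(2))$}

The conventions are those of [SW1]. The Hopf $\ast$-algebra $\A:=\cO(SU_q(2))$ is generated by $a,b,c,d$, with $a^\ast=d$, $b^\ast=-qc$ and
\begin{equation}\label{relA}
\begin{gathered}
ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\\
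ad-qbc=da-q^{-1}bc=1.
\end{gathered}
\end{equation}
We denote by $\A_n$ the span of the words of length at most $n$ in $a,b,c,d$.

The Hopf $\ast$-algebra $\U:=\U_q(su_2)$ is generated by $E,F,K,K^{-1}$, with $E^\ast=F$, $K^\ast=K$ and
\[
KE=qEK,\quad KF=q^{-1}FK,\quad EF-FE=\frac{K^2-K^{-2}}{q-q^{-1}}.
\]
One has $\Delta(K)=K\otimes K$ and $\varepsilon(K)=1$, while $\Delta(f)=f\otimes K+K^{-1}\otimes f$ and $\varepsilon(f)=0$ for $f=E,F$.

The dual pairing of $\U$ and $\A$ yields a right action $x\anf f=\langle f,x_{(1)}\rangle x_{(2)}$ of $\U$ on $\A$. It preserves each $\A_n$ and satisfies $(xy)\anf f=(x\anf f_{(1)})(y\anf f_{(2)})$. On the generators,
\begin{equation}\label{act}
\begin{gathered}
x\anf K=q^{-1/2}x\ \ (x=a,b),\qquad x\anf K=q^{1/2}x\ \ (x=c,d),\\
a\anf E=b\anf E=0,\qquad c\anf E=a,\qquad d\anf E=b.
\end{gathered}
\end{equation}

The cross product $\B:=\U\lti\A$ is the $\ast$-algebra with underlying vector space $\U\otimes\A$ in which $\U$ and $\A$ are $\ast$-subalgebras and
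\begin{equation}\label{cross}
xf=f_{(1)}(x\anf f_{(2)}),\qquad x\in\A,\ f\in\U.
\end{equation}
Taking adjoints in $\B=\U\A$ and in $\A_n\U\subseteq\U\A_n$ gives $\B=\A\,\U$ and $\U\A_n\subseteq\A_n\U$. For $f=K,E$, relation (\ref{cross}) amounts to
\begin{equation}\label{relB}
\begin{gathered}
Kx=q^{1/2}xK,\quad Ex=q^{1/2}xE\ \ (x=a,b),\qquad Kx=q^{-1/2}xK\ \ (x=c,d),\\
Ec=q^{-1/2}cE-q^{-1}aK^{-1},\qquad Ed=q^{-1/2}dE-q^{-1}bK^{-1}.
\end{gathered}
\end{equation}

\section{Preliminaries on representations}

\subsection{Closed and integrable representations}

We use the standard terminology of [S], Sections 2.2 and 8.1, and write $yv$ for $\pi(y)v$. The domain $\D$ of a $\ast$-representation $\pi$ carries the {\it graph topology}, given by the seminorms $v\mapsto\|yv\|$. All operators $\pi(y)$ are continuous in it. The representation is {\it closed} if $\D$ is complete, and a {\it core} is a subspace which is dense in the graph topology. The direct sum of closed representations is the closure of their algebraic orthogonal sum. A representation is {\it irreducible} if it is not the direct sum of two non-zero ones.

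In a $\ast$-representation of $\B$ the elements of $\A$ act boundedly, because $a^\ast a+c^\ast c=b^\ast b+d^\ast d=1$. Since $\B=\A\,\U$, it follows that {\it $\B$ and $\U$ define the same graph topology}.

For $l\in\frac12\N_0$, the spin $l$ representation $T_l$ is the $(2l+1)$-dimensional irreducible $\ast$-representation of $\U$ generated by a vector $v$ with $Ev=0$ and $Kv=q^lv$. Every finite dimensional $\ast$-representation of $\U$ in which $K$ has only positive eigenvalues is an orthogonal sum of such representations ([KS], Section 3.2). A closed $\ast$-representation of $\B$ is {\it integrable} if its restriction to $\U$ is a direct sum of representations $T_l$, with arbitrary multiplicities.

\subsection{The Heisenberg representation}

A vector $v\in\D$ is {\it invariant} if $fv=\varepsilon(f)v$ for all $f\in\U$. In that case $\B v=\A v$. A linear functional $\varphi$ on $\A$ is {\it invariant} if $\varphi(x\anf f)=\varepsilon(f)\varphi(x)$ for all $x\in\A$, $f\in\U$.

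There is a state $h$ on $\A$, the Haar state, such that $x_{(1)}h(x_{(2)})=h(x)1$ (see [Wo]). Pairing this equation with $f\in\U$ shows that $h$ is invariant. The {\it Heisenberg representation} $\pi_h$ is the closed $\ast$-representation of $\B$ with an invariant vector $v_h$ such that $\A v_h$ is a core and $\langle xv_h,v_h\rangle=h(x)$ for $x\in\A$.

For completeness we check that it exists. Define a functional on $\B$ by $\omega(fx):=\varepsilon(f)h(x)$. By (\ref{cross}) and the invariance of $h$, we have $\omega(fy)=\varepsilon(f)\omega(y)=\omega(yf)$ for $f\in\U$, $y\in\B$. Thus for $y=\sum_k x_kf_k$ we get $\omega(y^\ast y)=h(x^\ast x)\ge0$, where $x=\sum_k\varepsilon(f_k)x_k$. So $\omega$ is a state, and the choice $y=f-\varepsilon(f)$ shows that its GNS vector is invariant. The closure of its GNS representation is $\pi_h$.

\section{Invariant functionals and the uniqueness theorem}

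In this section $\pi$ is a $\ast$-representation of $\B$ with domain $\D$.

\subsection{Invariant functionals}

{\bf Lemma 4.1} {\it Every invariant functional $\varphi$ on $\A$ equals $\varphi(1)h$. Consequently, for invariant vectors $v,w\in\D$,}
\begin{equation}\label{gram}
\langle xv,yw\rangle=h(y^\ast x)\,\langle v,w\rangle,\qquad x,y\in\A.
\end{equation}

\mn
{\bf Proof.} Subtracting $\varphi(1)h$, we may assume that $\varphi(1)=0$. Suppose that $\varphi$ vanishes on $\A_{n-1}$, and let $x$ be a word of length $n\ge1$. If $x$ involves only $c$ and $d$, then $\varphi(x)=\varphi(x\anf K)=q^{n/2}\varphi(x)$, so $\varphi(x)=0$.

Otherwise, form a word $y$ by changing one letter of $x$, either $a$ into $c$ or $b$ into $d$. By (\ref{act}) and the product rule, $y\anf E$ is a combination, with positive coefficients, of the words obtained from $y$ by changing one $c$ into $a$ or one $d$ into $b$. The word $x$ is among them. Each of them has the same letters as $x$, up to order and up to trading a pair $\{a,d\}$ for $\{b,c\}$ or conversely. By (\ref{relA}), reordering and trading only multiply a word of length $n$ by a positive number modulo $\A_{n-1}$. Hence $y\anf E\equiv\kappa x$ modulo $\A_{n-1}$ with $\kappa>0$, and $\kappa\varphi(x)=\varphi(y\anf E)=0$. By induction, $\varphi=0$.

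For invariant $v,w$, the functional $x\mapsto\langle xv,w\rangle$ is invariant, since (\ref{cross}) gives
\[
\varepsilon(f)\langle xv,w\rangle=\langle xfv,w\rangle=\langle(x\anf f_{(2)})v,f_{(1)}^\ast w\rangle=\langle(x\anf f)v,w\rangle.
\]
It therefore equals $\langle v,w\rangle h$. Evaluating it at $y^\ast x$ gives (\ref{gram}). \hfill$\Box$

\subsection{Highest weight vectors}

For $l\in\frac12\N_0$ put $\D_l:=\{v\in\D\,;\ Ev=0,\ Kv=q^lv\}$. For $v\in\D_l$ the commutator relation gives $EFv=[2l]v$. If $l=0$, then $\|Fv\|^2=\langle EFv,v\rangle=0$, so $\D_0$ is the space of invariant vectors.

\mn
{\bf Lemma 4.2} {\it For $l>0$ we have $\D_l\subseteq a\D_{l-1/2}+b\D_{l-1/2}$. Hence $\D_l\subseteq\A\D_0$ for all $l$.}

\mn
{\bf Proof.} Let $v\in\D_l$. With $t:=q^{-l-3/2}[2l]^{-1}$, put
\[
v_1:=cv+t\,aFv,\qquad v_2:=dv+t\,bFv.
\]
By (\ref{relB}), $Kv_j=q^{l-1/2}v_j$ and $Ev_1=(-q^{-l-1}+tq^{1/2}[2l])\,av=0$. The same line with $b$ in place of $a$ gives $Ev_2=0$. So $v_1,v_2\in\D_{l-1/2}$, and
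\[
av_2-q\,bv_1=(ad-qbc)v+t(ab-qba)Fv=v.
\]
The last assertion follows by induction on $2l$. \hfill$\Box$

\subsection{The uniqueness theorem}

{\bf Theorem 4.3} (i) {\it Every closed integrable $\ast$-representation $\pi$ of $\B$ is unitarily equivalent to a direct sum of copies of $\pi_h$. The number of copies is the Hilbert space dimension of $\D_0$.}\\
(ii) {\it The representation $\pi_h$ is integrable and irreducible.}

\mn
In particular, $\pi_h$ is, up to unitary equivalence, the only non-zero closed $\ast$-representation of $\B$ that is both irreducible and integrable.

\mn
{\bf Proof.} (i): On $\D_0$ we have $\|fv\|=|\varepsilon(f)|\,\|v\|$ for $f\in\U$, so the graph topology there is the norm topology. As $\D_0$ is closed in the complete space $\D$, it is a Hilbert space. Choose an orthonormal basis $(e_i)$ of $\D_0$.

By (\ref{gram}), the $\B$-invariant subspaces $\A e_i$ are mutually orthogonal, and $xv_h\mapsto xe_i$ is a well defined isometry of $\A v_h$ onto $\A e_i$. It intertwines the actions of $\B=\A\,\U$, because $v_h$ and $e_i$ are both invariant. Thus the restriction of $\pi$ to $\sum_i\A e_i$ is an algebraic orthogonal sum of copies of $\pi_h\lceil\A v_h$. It remains to show that $\sum_i\A e_i$ is a core.

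Let $\M$ be its closure in the graph topology. Then $\M$ is $\B$-invariant and contains $\D_0$. By Lemma 4.2 it contains every $\D_l$, and hence every copy of $T_l$ in $\D$. These copies span a core, since $\pi$ is integrable. So $\M=\D$.

(ii): The spaces $\A_nv_h$ are finite dimensional and $\U$-invariant. By (\ref{relB}) they are spanned by eigenvectors of $K$ with positive eigenvalues. Hence each orthogonal difference $\A_nv_h\ominus\A_{n-1}v_h$, where $\A_{-1}:=\{0\}$, is an orthogonal sum of representations $T_l$. These differences are mutually orthogonal and span the core $\A v_h$, so $\pi_h$ is integrable.

Finally, let $P$ be the projection onto a direct summand of $\pi_h$. It preserves the domain and commutes with $\B$, so $Pv_h$ is invariant. By (\ref{gram}),
\[
\langle Pxv_h,yv_h\rangle=\langle xPv_h,yv_h\rangle=\langle Pv_h,v_h\rangle\,\langle xv_h,yv_h\rangle,\qquad x,y\in\A.
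\]
Since $\A v_h$ is dense, $P$ is a scalar, that is, $P=0$ or $P=1$. \hfill$\Box$

\end{document}
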